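\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Def}{Definition}[section]
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Nota}[Def]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\Mag}{\operatorname{Mag}}

\begin{document}

\title[Intersection forms and the magnitude]
{Intersection forms of oriented matroids \\
and the first pole of the magnitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the magnitude of a real hyperplane arrangement by means of a
combinatorial version of the intersection form of twisted cycles.
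We prove that this form is semidefinite at $e^{\pi\ii/n}$, on chains of
the appropriate parity, for every oriented matroid of rank at least two
with $n$ elements and no loops.
In rank three, we obtain a trigonometric inequality whose equality cases are
exactly the reflection arrangements.
We deduce a conjecture of Koizumi and Liu on the poles of the magnitude
in rank three, and in every odd rank when no proper flat is large.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be an arrangement of $n$ linear hyperplanes of rank $r$ in a real
vector space, and let $\CT$ be the set of its chambers.
The Varchenko matrix \cite{V} and the magnitude of $M$ are
$$
Z(q)=\left( q^{d(C,D)} \right)_{C,D\in\CT},\qquad
\Mag (M;q)=\sum_{C,D\in\CT} \left( Z(q)^{-1} \right)_{C,D},
$$
where $d(C,D)$ counts the hyperplanes separating $C$ from $D$.
The number $d(C,D)$ is the distance in the tope graph, which joins adjacent
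chambers. Thus $\Mag(M;q)$ is the magnitude of this graph in the sense of
Leinster \cite{Le}.

Koizumi and Liu \cite{KL} showed that this rational function depends only on
the intersection lattice, and that its poles are roots of unity.
For odd $r\geq 3$, they conjectured \cite[Conjecture 7.1 (1)]{KL} that the
cyclotomic polynomial $\Phi_{2n}$ divides its reduced denominator exactly
when the tope graph is not vertex-transitive. With $\zeta=e^{\pi\ii/n}$,
the statement reads
\begin{align}\label{conj}
\Mag(M;q) \text{ is regular at } \zeta
\iff \text{the tope graph is vertex-transitive.}
\end{align}
Parts (4)--(6) of their Conjecture 7.1 were proved in \cite{K1}, and part (3)
was disproved in \cite{K2}. We know of no published result on part (1).
The implication from right to left in (\ref{conj}) is easy.
The difficulty in the converse is that the residue at $\zeta$ is a sum of
contributions of the chambers, and these can have both signs.

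In this paper, we prove (\ref{conj}) for all arrangements of rank three.
We also prove it in every odd rank $r$, provided that no proper flat contains
more than $\vep_r n$ hyperplanes, where $\vep_r>0$ depends only on $r$.
For $r\geq 5$ some hypothesis is necessary (Remark \ref{scope}), and we do not
determine all the arrangements without a pole at $\zeta$.
The results hold for oriented matroids, whether realizable or not.

The proofs rest on a positivity property.
For a real arrangement, the chambers define twisted cycles, whose intersection
numbers are sums of local terms \cite{KY}. The relation between these numbers and
the inverse of the Varchenko matrix has been developed for oriented matroids by
Lam \cite{Lam}. Hodge theory gives sign conditions on twisted intersection
forms, as in the twisted Riemann inequalities of \cite{HY}, but it does not
apply to a non-realizable oriented matroid.
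We use a deformation instead. Consider the matrix
$$
L(q)=Z(q)^{-1}-(-1)^r Z(q^{-1})^{-1},
$$
and restrict it to the chambers lying on one side of a generic hyperplane.
After multiplication by a power of $\ii$, this restriction is real for
$q=e^{\ii\theta}$. It is positive definite for small $\theta>0$, and it does not
degenerate before $\theta$ reaches $\pi/n$.
At $\theta=\pi/n$, the values of a function on the chambers cut by the generic
hyperplane can be removed by subtracting a null vector.
This gives our first main theorem, Theorem \ref{positivity}.
In odd rank it says that the contributions of the chambers to the residue
have sum zero only if each of them is zero.
Our second main theorem, Theorem \ref{main}, derives the above cases of
(\ref{conj}) from this fact.

In rank three, the positivity is an inequality for $n$ pseudolines in the
projective plane, not all through one point. If $t_m$ points lie on exactly $m$
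pseudolines, then
\begin{align}\label{trig}
\sum_{m\geq 2} t_m \left( 1-m\tan\frac{\pi}{2n}\cot\frac{m\pi}{2n} \right)\geq 1,
\end{align}
with equality exactly for the reflection arrangements.
It follows that there are at least $(12/\pi^2-1-o(1))n^2$ regions when the
multiplicities are $o(n)$; here $12/\pi^2-1=0.2158\ldots$.
For straight lines, Annor and Payne \cite{AP} obtained the constant $1/6$ for
multiplicities up to $2n/3$, from a consequence of Langer's orbifold
Miyaoka--Yau inequality \cite{Lan}. Earlier bounds for pseudolines are in \cite{Sh}.

Throughout, oriented matroids have no loops.
When we speak of a tope graph or of pseudolines, we assume in addition that the
oriented matroid is simple, as is that of a hyperplane arrangement.

\section{Oriented matroids and Varchenko matrices}
This section fixes the notation and records what we need on oriented matroids.
Our general reference is \cite{BLSWZ}.

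\begin{Nota}
Let $M$ be an oriented matroid of rank $r$ on a set $E$ with $n$ elements, and
let $\CT\subset\{\pm1\}^E$ be its set of topes.
The zero set $z(F)$ of a covector $F$ is a flat. We write $\rho(F)$ for its rank
and $n_F$ for its cardinality.
The composition $F\circ G$ agrees with $G$ on $z(F)$ and with $F$ elsewhere.
We call $F$ a face of a tope $C$, and write $F\leq C$, if $F\circ C=C$.
A face with $\rho(F)=r-1$ is a vertex.
Functions on $\CT$ are column vectors, and $\one$ is the constant function $1$.
\end{Nota}

We put $d(C,D)=\#\{e\mid C_e\neq D_e\}$, and define $Z=Z(q)$ and
$\Mag(M;q)=\one^{T}Z^{-1}\one$ as in the introduction.
Since $Z(0)=I$, the inverse exists over $\Q(q)$.

For a covector $F$, let $\CT_F=\{C\in\CT\mid F\leq C\}$.
Restriction to $z(F)$ identifies $\CT_F$ with the set of topes of $M|z(F)$.
So the principal submatrix $Z_F$ of $Z$ on $\CT_F$ is the Varchenko matrix of
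$M|z(F)$. Let $A_F$ be the permutation matrix of the involution
$C\mapsto F\circ(-C)$ of $\CT_F$, and put $A=A_0$.
Then $A_F$ commutes with $Z_F$, and
\begin{align}\label{reverse}
Z_F(q^{-1})=q^{-n_F}Z_F(q)A_F .
\end{align}

For $S\subset E$, define $\chi_S(C)=\prod_{e\in S}C_e$.
Let $P_j\subset\R^{\CT}$ be spanned by the $\chi_S$ with $|S|\leq j$, and put
$P_{-1}=0$.

\begin{Prop}[\cite{VG}, \cite{GR}]\label{VG}
We have $P_r=\R^{\CT}$ and
$$
\dim P_j/P_{j-1}=\sum_{\operatorname{rank}X=j}|\mu(\emptyset,X)|,
$$
where $X$ runs over flats and $\mu$ is the M\"obius function.
\end{Prop}
Each term on the right is at least $1$, and the sum counts the $j$-subsets
containing no broken circuit. Hence
\begin{align}\label{count}
\#\{\text{flats}\}\leq|\CT|\leq\#\{\text{independent sets}\}
\leq 2^r\cdot\#\{\text{bases}\}.
\end{align}

We shall use twice the following description of the lifts of a covector $G$ of a
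deletion $N\setminus g$ to the oriented matroid $N$.
\begin{quote}
If $g$ is in the closure of $z(G)$, the only lift is $(G,0)$.
Otherwise, either there is only one lift and it is nonzero at $g$, or all of
$(G,+)$, $(G,0)$, $(G,-)$ are lifts.
\end{quote}
Indeed, in the second case some covector $Y$ vanishes on $z(G)$ but not at $g$.
If $(G,0)$ is a lift, then the covectors $(G,0)\circ(\pm Y)$ are the other two.
If $(G,+)$ and $(G,-)$ are lifts, then elimination at $g$ gives $(G,0)$.

The next formula is known for arrangements as a Witt identity; see \cite{AM}.

\begin{Prop}\label{witt}
For topes $C$ and $D$, the sum
$$
N(C)=\sum_{F:\ F\circ(-D)=C}(-1)^{\rho(F)}
$$
is $1$ if $C=D$, and is $0$ otherwise.
\end{Prop}
\begin{proof}
By the description above, the sum of $(-1)^{\rho}$ over the lifts of $G$ is
$(-1)^{\rho(G)}$. Let $U\subset E$, and delete the elements outside $U$ one at a
time. Since $D|_U$ has no zeros, we find that the sum of $(-1)^{\rho(F)}$ over the
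covectors with $F|_U=D|_U$ is $1$.
The covector $F\circ(-D)$ agrees with $D$ at $e$ if and only if $F$ does. Therefore
$$
\sum_{C:\ C|_U=D|_U}N(C)=1\qquad\text{for all }U\subset E.
$$
Taking $U=E$ gives $N(D)=1$. Taking $U=\{e\mid C_e=D_e\}$ gives $N(C)=0$ for
$C\neq D$, by induction on $d(C,D)$.
\end{proof}

Suppose that $r\geq2$. A lexicographic extension by a basis
\cite[Section 7.2]{BLSWZ} gives an oriented matroid $\tilde M$ of rank $r$ on
$E\cup\{g\}$, in which $g$ lies in the closure of no proper flat of $M$.
The contraction $M'=\tilde M/g$ has rank $r-1$ and ground set $E$.
Its underlying matroid is the truncation of that of $M$. In particular,
$M'$ has no loops, and $M$ and $M'$ have the same flats of rank at most $r-2$.

The set $\CT'$ of topes of $M'$ consists of the $C\in\CT$ with three lifts.
Let $\CB$ be the set of topes whose only lift is $(C,+)$. Then
$$
\CT=\CT'\sqcup\CB\sqcup(-\CB).
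$$
The Varchenko matrix $Z'$ of $M'$ is the principal submatrix of $Z$ on $\CT'$.

\begin{Prop}\label{generic}
\begin{enumerate}[(i)]
\item A tope in $\CB$ and a tope in $-\CB$ have no common nonzero face.
\item No nonzero element of $P_{r-1}$ is supported on $\CB$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) A covector $F\neq0$ has a lift $(F,\sigma)$ with $\sigma\neq0$.
If $F\leq C\in\CB$, then $(F,\sigma)\circ(C,+)=(C,\sigma)$, so $\sigma=+$.
If $F$ is a face of a tope in $-\CB$, the same argument gives $\sigma=-$.

(ii) Restriction to $\CT'$ maps $P_{r-2}$ onto the corresponding space for $M'$.
The dimensions agree by Proposition \ref{VG}, so this map is injective.
Let $x\in P_{r-1}$ be supported on $\CB$.
Since $A\chi_S=(-1)^{|S|}\chi_S$, the function $x+(-1)^rAx$ lies in $P_{r-2}$.
It vanishes on $\CT'$, and hence it is zero. On $\CB$ it equals $x$.
\end{proof}

\section{The intersection matrix}
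Let $r\geq1$. We extend matrices indexed by $\CT_F$ by zero to matrices
indexed by $\CT$, and define the intersection matrix by
\begin{align}\label{defL}
L=L(q)=\sum_{F\neq0}(-1)^{\rho(F)}q^{n_F}Z_F^{-1}A_F .
\end{align}
Its $(C,D)$-entry vanishes unless $C$ and $D$ have a common nonzero face.
The name refers to the analogy with \cite{KY} and \cite{Lam}; no comparison with
twisted homology is used below.

The following identity is a matrix form of the face decomposition of Koizumi and
Liu \cite[Theorem 3.7]{KL}. For the inversion of Varchenko matrices see also
\cite{AM}, and for their determinants see \cite{V} and \cite{HW}.

\begin{Prop}\label{inverse}
We have
\begin{align}\label{ZL}
ZL=I-(-1)^rq^nA .
\end{align}
\end{Prop}
\begin{proof}
Let $F$ be any covector and $D$ a tope. For $C\in\CT_F$, we have
$$
d(D,C)=d(D,F\circ D)+d(F\circ D,C).
$$
Thus the row $D$ of $Z$, restricted to $\CT_F$, is $q^{d(D,F\circ D)}$ times the
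row $F\circ D$ of $Z_F$. The involution $A_F$ sends $F\circ D$ to $F\circ(-D)$,
which is at distance $n_F$ from it.
Hence the $(D,C)$-entry of $Z\cdot q^{n_F}Z_F^{-1}A_F$ is $q^{d(D,C)}$ if
$C=F\circ(-D)$, and is $0$ otherwise.
Multiply by $(-1)^{\rho(F)}$ and sum over all $F$. By Proposition \ref{witt},
the result is $I$. The term $F=0$ contributes $(-1)^rq^nA$.
\end{proof}

By (\ref{reverse}) and (\ref{ZL}), we obtain
\begin{align}
L(q)&=Z(q)^{-1}-(-1)^rZ(q^{-1})^{-1}, \label{sym}\\
Z^{-1}&=\frac{L\,(I+(-1)^rq^nA)}{1-q^{2n}} . \label{Zinv}
\end{align}
In particular, $L$ is symmetric and commutes with $Z$ and $A$.

\begin{Prop}\label{denominator}
Put $\delta_s=\prod_{m=1}^{s}(1-q^{2m})$.
The entries of $\delta_nZ^{-1}$ and $\delta_{n-1}L$ belong to $\Z[q]$.
Thus, at $q=e^{\ii\theta}$, the matrix $Z$ is invertible for $0<\theta<\pi/n$,
and $L$ is regular for $0<\theta\leq\pi/n$.
\end{Prop}
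\begin{proof}
We use induction on $n$; for $n=0$ we have $Z=1$.
Since $n_F\leq n-1$ for $F\neq0$, the claim on $L$ follows from (\ref{defL}) and
the induction hypothesis for $M|z(F)$. The claim on $Z^{-1}$ then follows from
(\ref{Zinv}).
\end{proof}

By (\ref{sym}), we have $L(q^{-1})=(-1)^{r-1}L(q)$. Therefore
$$
H(\theta)=(-\ii)^{r-1}L(e^{\ii\theta})\qquad(0<\theta\leq\pi/n)
$$
is a real symmetric matrix depending continuously on $\theta$.

\section{Positivity of the intersection form}
In this section $r\geq2$. We write $N[\CB]$ for the principal submatrix of a
matrix $N$ on $\CB$. By Proposition \ref{generic} (i),
\begin{align}\label{block}
L_{C,D}=0\qquad(C\in\CB,\ D\in-\CB).
\end{align}

\begin{Prop}\label{small}
The matrix $H(\theta)[\CB]$ is positive definite for all sufficiently small
$\theta>0$.
\end{Prop}
\begin{proof}
Put $\tau=(1-q)/(1+q)$. The number $\frac{1+q}{2}(1+\tau C_eD_e)$ is $1$ if
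$C_e=D_e$, and is $q$ otherwise. Taking the product over $e$, we get
$$
Z=\left(\frac{1+q}{2}\right)^n\sum_{j=0}^n\tau^jG_j,\qquad
G_j=\sum_{|S|=j}\chi_S\chi_S^{T}.
$$
Let $W_a$ be the orthogonal complement of $P_{a-1}$ in $P_a$, so that
$\R^{\CT}=W_0\oplus\cdots\oplus W_r$.
The $(a,b)$-block of $G_j$ is zero if $j<\max(a,b)$.
The $(a,a)$-block of $G_a$ is positive definite, because an element of $W_a$
orthogonal to all $\chi_S$ with $|S|=a$ is orthogonal to $P_a$.

Choose $\sigma$ with $\sigma^2=\tau$, and let $\Delta$ act on $W_a$ as $\sigma^a$.
As $q\to1$, the matrix $\Delta^{-1}Z\Delta^{-1}$ tends to the block diagonal matrix
formed by these positive definite blocks, and $\sigma^r\Delta^{-1}$ tends to the
orthogonal projection onto $W_r$. Hence
$$
\tau^rZ^{-1}=(\sigma^r\Delta^{-1})(\Delta^{-1}Z\Delta^{-1})^{-1}(\sigma^r\Delta^{-1})
$$
tends to a positive semidefinite matrix $\Pi$ with kernel $P_{r-1}$.
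By Proposition \ref{generic} (ii), $\Pi[\CB]$ is positive definite.

The equalities (\ref{Zinv}) and (\ref{block}) give $L[\CB]=(1-q^{2n})Z^{-1}[\CB]$.
Moreover $(1-q^{2n})/\tau\to4n$, and $\tau=-\ii\tan(\theta/2)$ for
$q=e^{\ii\theta}$. Thus
$$
\lim_{\theta\to0}\ \tan^{r-1}(\theta/2)\,H(\theta)[\CB]=4n\,\Pi[\CB],
$$
and the claim follows.
\end{proof}

\begin{Prop}\label{definite}
The matrix $H(\theta)[\CB]$ is positive definite for $0<\theta<\pi/n$.
\end{Prop}
\begin{proof}
By Proposition \ref{small} and continuity, it suffices to show that $L[\CB]$ is
invertible at $q=e^{\ii\theta}$.
Let $x$ be supported on $\CB$, and suppose that $Lx$ vanishes on $\CB$.
By (\ref{block}), $Lx$ is supported on $\CT'$, and so is $LAx=ALx$.
By (\ref{Zinv}), $y=Z^{-1}x$ is supported on $\CT'$.
Since $Zy=x$ vanishes on $\CT'$, we have $Z'y=0$.
Proposition \ref{denominator} for $M'$ shows that $Z'$ is invertible.
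Hence $y=0$ and $x=0$.
\end{proof}

We now reach the first main theorem. Put
$$
V=\{x\in\R^{\CT}\mid Ax=(-1)^{r-1}x\}.
$$

\begin{Th}\label{positivity}
Let $M$ be an oriented matroid of rank $r\geq2$ with $n$ elements, and let
$H=H(\pi/n)$. Then $x^{T}Hx\geq0$ for every $x\in V$.
Equality holds if and only if $Hx=0$.
\end{Th}
\begin{proof}
We evaluate all matrices at $q=\zeta$, so that $q^n=-1$.
Applying (\ref{ZL}) to $M$ and to $M'$, we have
$$
LZ=I+(-1)^rA,\qquad Z'L'=I+(-1)^{r-1}A',
$$
where $L'$ and $A'$ are the matrices of $M'$.
The first equality shows that $HZ$ vanishes on $V\otimes\C$.

Let $x\in V$, and let $y$ be the extension by zero of
$\frac12L'(x|_{\CT'})$. Then $y\in V\otimes\C$, and the second equality shows that
$Zy=x$ on $\CT'$. Thus $u=x-Zy$ belongs to $V\otimes\C$, is supported on
$\CB\sqcup(-\CB)$, and satisfies $Hu=Hx$.
As $H$ is real and symmetric,
$$
\bar u^{T}Hu=\bar u^{T}Hx=(\overline{Hu})^{T}x=x^{T}Hx .
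$$
Let $v$ be the restriction of $u$ to $\CB$. By (\ref{block}) and $AH=HA$, the left
side equals $2\,\bar v^{T}H[\CB]v$.
This is nonnegative, since $H[\CB]$ is a limit of positive definite matrices by
Proposition \ref{definite}.
Finally, $H$ preserves $V$ and is semidefinite on it, so $x^THx=0$ implies $Hx=0$.
\end{proof}

\section{Residues of the magnitude}
From now on, $r\geq3$ is odd. Then $\one\in V$. We put
$$
\kappa(q)=L(q)\one=(1+q^n)Z(q)^{-1}\one .
$$
By (\ref{defL}), the entry $\kappa_C$ involves only the nonzero faces of $C$.
The sum of the entries is $(1+q^n)\Mag(M;q)$, and it is regular at $\zeta$.
So the magnitude has at most a simple pole at $\zeta$, and it has a pole if and
only if
$$
R(M)=(-1)^{(r-1)/2}\lim_{q\to\zeta}(1+q^n)\Mag(M;q)=\one^{T}H(\pi/n)\one
$$
is nonzero.

\begin{Prop}\label{residue}
\begin{enumerate}[(i)]
\item We have $R(M)\geq0$. Equality holds if and only if $\kappa_C(\zeta)=0$ for
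every tope $C$.
\item If the tope graph is vertex-transitive, then $R(M)=0$.
\item Suppose that there is a tope all of whose vertices $F$ satisfy $n_F\leq s$.
If $s(s+1)<\varphi(2n)$, where $\varphi$ is Euler's function, then $R(M)>0$.
\end{enumerate}
\end{Prop}
\begin{proof}
(i) This is Theorem \ref{positivity} for $x=\one$.

(ii) All rows of $Z$ have the same sum $p(q)$, and $\Mag(M;q)=|\CT|/p(q)$ as in
\cite{Le}. The imaginary part of $p(\zeta)$ is $\sum_D\sin(\pi d(C,D)/n)>0$.

(iii) Let $C$ be such a tope. The zero set of each nonzero face of $C$ is
contained in that of a vertex of $C$. By (\ref{defL}) and Proposition
\ref{denominator}, we have $\delta_s\kappa_C\in\Z[q]$.
Since $\kappa_C(0)=1$ and $\kappa_C(q^{-1})=\kappa_C(q)$, this polynomial is
nonzero and has degree $\deg\delta_s=s(s+1)$.
It cannot vanish at $\zeta$, which has degree $\varphi(2n)$ over $\Q$.
Hence $\kappa_C(\zeta)\neq0$, and (i) applies.
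\end{proof}

We evaluate $R(M)$ for a simple oriented matroid of rank three.
By the topological representation theorem \cite[Chapters 5 and 6]{BLSWZ}, $M$ is
given by $n$ pseudolines in the projective plane, not all through one point.
Their preimage divides the sphere $S^2$ into cells, which correspond to the nonzero
covectors. The topes are polygons. A vertex $F$ has multiplicity $n_F$ and lies in
$2n_F$ polygons. Put
$$
c_m=\tan\frac{\pi}{2n}\cot\frac{m\pi}{2n}\qquad(2\leq m\leq n-1).
$$
This sequence is strictly decreasing. Since $(\tan y)/y$ increases on $(0,\pi/2)$,
we have $0<c_m<1/m$.

\begin{Prop}\label{rank3}
If the vertices of a tope $C$ have multiplicities $m_1,\ldots,m_k$, then
\begin{align}\label{curvature}
2\kappa_C(\zeta)=2-k+c_{m_1}+\cdots+c_{m_k}.
\end{align}
Moreover $R(M)=2\sum_m t_m(1-mc_m)-2$. In particular, (\ref{trig}) holds.
\end{Prop}
\begin{proof}
For $F\neq0$, all rows of $Z_F$ have the same sum $p_F(q)$.
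It is $1$ for a polygon, $1+q$ for an edge, and $(1+q)(1-q^m)/(1-q)$ for a vertex
of multiplicity $m$. By (\ref{reverse}) and (\ref{defL}),
$$
\kappa_C(\zeta)=\sum_{0\neq F\leq C}\frac{(-1)^{\rho(F)}}{p_F(\zeta^{-1})}.
$$
The left side is real, and the real parts of $1/p_F(\zeta^{-1})$ are $1$, $1/2$
and $c_m/2$, respectively. This gives (\ref{curvature}).
Let $f_i$ be the number of $i$-cells of $S^2$. Summing over $C$, we obtain
$$
-R(M)=f_2-f_1+2\sum_m t_m\,mc_m .
$$
It remains to use $f_2-f_1=2-f_0=2-2\sum_m t_m$.
\end{proof}

\begin{Ex}
\begin{enumerate}[(i)]
\item The reflection arrangement $A_3$ has $n=6$, $t_2=3$ and $t_3=4$.
The left side of (\ref{trig}) is $3(7-4\sqrt3)+4(3\sqrt3-5)=1$.
\item For four lines in general position, it is $6\tan^2(\pi/8)=1.029\ldots$.
\item For the Fano matroid, where $n=7$ and $t_3=7$, it is $0.989\ldots$.
So (\ref{trig}) fails without orientability.
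\end{enumerate}
\end{Ex}

Write $y\cot y=1-y^2/3-y^2h(y)$. Then $h(y)=\sum_{j\geq2}a_jy^{2j-2}$ for
$|y|<\pi$, with $a_2=1/45$ and all $a_j>0$.

\begin{Prop}\label{regions}
Suppose that $n$ pseudolines have largest multiplicity $k<n$, and put
$y=(k+1)\pi/(2n)$. The number $f$ of regions in the projective plane satisfies
$$
f\geq\left(\frac{12}{\pi^2}-1-3h(y)\right)n^2+n .
$$
\end{Prop}
\begin{proof}
Put $x=\pi/(2n)$. Multiplying (\ref{trig}) by $x\cot x$, we get
$$
1-\frac{x^2}{3}-x^2h(x)\leq
\sum_m t_m\Bigl(\frac{(m^2-1)x^2}{3}+\sum_{j\geq2}a_j(m^{2j}-1)x^{2j}\Bigr).
$$
For $j\geq2$, the binomial theorem gives $m^{2j}-1\leq m(m-1)(m+1)^{2j-2}$.
So the inner sum is at most $m(m-1)x^2h(y)$.
We have $\sum t_m m(m-1)=n^2-n$, and Euler's formula gives $\sum t_m(m-1)=f-1$.
Multiplying by $3/x^2$, we obtain
$$
\frac{12n^2}{\pi^2}-3h(x)\leq n^2-n+f+3(n^2-n)h(y).
$$
The claim follows from $h(x)\leq h(y)$.
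\end{proof}

\section{Poles of the magnitude}
To apply Proposition \ref{residue} (iii), we need one tope whose vertices have
small multiplicities. We find it with the Szemer\'edi--Trotter theorem for
pseudolines (\cite{Sz}; for the constants see \cite[Section 3]{Du}).
It says that, among at most $n$ pseudolines and for $j\geq5$, the number of points
lying on at least $j$ of them is at most
\begin{align}\label{ST}
5n/j+63n^2/j^3 .
\end{align}
The next argument is of the type used by Beck \cite{Be} to count spanned hyperplanes.

\begin{Prop}\label{tuples}
Let $1\leq k\leq r-1$ and $\eta>0$. There are $s$ and $\vep>0$ with the following
property. Let $M$ be simple of rank $r$, with at most $\vep n$ elements in each
proper flat. Then all but $\eta n^k$ of the tuples in $E^k$ span a flat of rank $k$
with at most $s$ elements.
\end{Prop}
\begin{proof}
For $k=1$, take $s=1$. Let $k\geq2$, and let $s'$ and $\vep'$ be the constants for
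$k-1$ and $\eta/4$. We shall choose $T\geq5$, $s>s'$ and $\vep\leq\vep'$.

Fix $x\in E^{k-2}$ spanning a flat $X$ of rank $k-2$.
Call the flats of rank $k-1$ and $k$ containing $X$ \emph{points} and
\emph{lines}, respectively. Call a point \emph{light} if it has at most $s'$
elements. The contraction $M/X$ has rank at least three, and by repeating the
passage from $M$ to $M'$ we can truncate it to rank three without changing its
points and lines.
Hence (\ref{ST}) bounds the number of lines containing at least $j$ light points.

Consider pairs $(a,b)\in E^2$ such that $(x,a)$ and $(x,b)$ span distinct light
points. Each pair determines a line, and no line has more than $\vep n$ points.
Sum (\ref{ST}) over $j=T,2T,4T,\ldots$ with $j\leq\vep n$.
The number of pairs whose line has more than $T$ light points is then at most
$$
s'^2\sum_j(2j)^2\left(\frac{5n}{j}+\frac{63n^2}{j^3}\right)
\leq504\,s'^2\left(\vep+\frac1T\right)n^2 .
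$$
For the other pairs, count the triples $(a,b,e)$ where $e$ is in the flat spanned
by $(x,a,b)$ but not in that spanned by $(x,a)$.
The elements $a$ and $e$ determine the line, and then there are at most $Ts'$
choices for $b$. So there are at most $Ts'n^2$ triples, and at most
$Ts'n^2/(s-s')$ of these pairs give a flat with more than $s$ elements.

Now let $x$ vary. By the induction hypothesis, for all but $\eta n^k/2$ tuples
$(x,a,b)$, both $(x,a)$ and $(x,b)$ span light points.
These points coincide for at most $\vep n^k$ tuples.
Thus the proportion of exceptional tuples is at most
$$
\frac{\eta}{2}+\vep+504\,s'^2\left(\vep+\frac1T\right)+\frac{Ts'}{s-s'} .
$$
This is less than $\eta$ if we take first $T$ large, then $s$ large and $\vep$ small.
\end{proof}

Our second main theorem establishes (\ref{conj}) in the cases announced.

\begin{Th}\label{main}
Let $M$ be a simple oriented matroid of odd rank $r\geq3$ with $n$ elements.
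\begin{enumerate}[(i)]
\item If $r=3$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\Phi_{2n}$ does not divide the reduced denominator of $\Mag(M;q)$.
\item Equality holds in (\ref{trig}).
\item Up to relabeling and reorientation, $M$ is the oriented matroid of a
reflection arrangement of type $A_1\times I_2(n-1)$, $A_3$, $B_3$ or $H_3$.
\item The tope graph is vertex-transitive.
\end{enumerate}
\item There is $\vep_r>0$, depending only on $r$, with the following property.
If every proper flat has at most $\vep_r n$ elements, then $\Phi_{2n}$ divides the
reduced denominator of $\Mag(M;q)$ exactly once, and the tope graph is not
vertex-transitive.
\end{enumerate}
\end{Th}
\begin{proof}
(i) The magnitude has rational coefficients, so (a) means $R(M)=0$.
This is equivalent to (b) by Proposition \ref{rank3}.
A reflection group is transitive on its chambers, so (c) implies (d).
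Proposition \ref{residue} (ii) shows that (d) implies (a).

Assume $R(M)=0$. By Proposition \ref{residue} (i) and (\ref{curvature}), each
polygon satisfies
$$
k-2=c_{m_1}+\cdots+c_{m_k}<k/2 .
$$
Hence each polygon is a triangle, and
\begin{align}\label{triangle}
c_{m_1}+c_{m_2}+c_{m_3}=1 .
\end{align}
We have a triangulation of $S^2$ with even vertex degrees.
By Heawood's classical theorem, its vertices can be colored by $1,2,3$ so that
each triangle has all three colors.
If two triangles share an edge, the vertices opposite to it have the same color.
They also have the same multiplicity, by (\ref{triangle}) and the injectivity of
$m\mapsto c_m$. The tope graph is connected, so all vertices of color $i$ have a
common multiplicity $m_i$.

Let $s_i$ send a triangle to its neighbor across the edge opposite to the vertex of
color $i$. For $\{i,j,l\}=\{1,2,3\}$, an orbit of $\langle s_i,s_j\rangle$ consists
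of the $2m_l$ triangles around a vertex of color $l$. Thus the Coxeter group
$$
W=\langle s_1,s_2,s_3\mid s_i^2=(s_is_j)^{m_l}=1\rangle
$$
acts transitively on $\CT$.
Attach a $2m_l$-gon to the Cayley graph of $W$ along each coset of
$\langle s_i,s_j\rangle$. The orbit map extends to a covering from this connected
complex onto the cell decomposition of $S^2$ dual to the triangulation.
Since $S^2$ is simply connected, the covering is an isomorphism.
So $W$ is finite, and the tope graph of $M$ is the Cayley graph of $W$, which is
the tope graph of the reflection arrangement of $W$.
A simple oriented matroid is determined by its tope graph up to relabeling and
reorientation \cite[Theorem 4.2.14]{BLSWZ}. The classification of finite Coxeter
groups now gives (c).

(ii) Put $k=r-1$. Let $s_0$ be given by Proposition \ref{tuples} for $\eta=1/2$,
and let $s$ be given by it for $\eta=2^{-k-3}s_0^{-k}$.
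Take $\vep_r$ small enough for both applications.
By the first, there are at least $n^k/(2s_0^k)$ flats of rank $k$.
By (\ref{count}), we have $|\CT|\geq n^k/(2s_0^k)$.

Let $X$ be a flat of rank $k$, and let $b_X$ be the number of bases of $M|X$.
Two covectors have zero set $X$. By (\ref{count}) for $M|X$, each of them is a
vertex of at most $2^kb_X$ topes.
So the number of topes having a vertex $F$ with $n_F>s$ is at most
$$
2^{k+1}\sum_{|X|>s}b_X\leq2^{k+1}\cdot2^{-k-3}s_0^{-k}n^k<|\CT| .
$$
Hence some tope has no such vertex.
A single element is a proper flat, so $n\geq1/\vep_r$.
After decreasing $\vep_r$, we therefore have $\varphi(2n)>s(s+1)$.
Proposition \ref{residue} (iii) gives $R(M)>0$, so the magnitude has a simple pole
at $\zeta$. By Proposition \ref{residue} (ii), the tope graph is not
vertex-transitive.
\end{proof}

\begin{Rem}\label{scope}
\begin{enumerate}[(i)]
\item For $r\geq5$, one cannot expect (\ref{conj}) without a hypothesis.
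The Varchenko matrix of a direct sum is the tensor product of those of the
summands, so it is invertible at $\zeta$ by Proposition \ref{denominator},
whatever the nonempty summands are.
\item Part (2) of \cite[Conjecture 7.1]{KL} concerns even rank and the point
$\zeta^2$. This point lies outside the range of Proposition \ref{definite}, and we
make no claim about it.
\end{enumerate}
\end{Rem}

\end{document}
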